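\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An Elementary Construction of Pseudo-Conformal Blowup]
{An Elementary Construction of Pseudo-Conformal Blowup for
$L^2$-critical Hartree NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger, Lenzmann and Rapha\"el proved that the equation
$$i\pr_t u+\Delta u+(\Phi\ast|u|^2)u=0\quad\mbox{in $\R^4$}$$
has a critical mass solution blowing up at the rate
$\|\nabla u(t)\|_{L^2}\sim|t|^{-1}$ when $\Phi(x)=\phi(|x|^k)|x|^{-2}$,
$\phi(0)=1$ and $k$ is large. We give a short proof that makes no use of the
linearized operator. It consists of three applications of Banica's
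Cauchy--Schwarz inequality, followed by a passage to the limit. The proof
works for every $k>2$, and the statement is false for $k<2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper concerns the focusing Hartree equation
\begin{equation}\label{eq:nls}\tag{NLS$_\Phi$}
i\pr_t u+\Delta u+(\Phi\ast|u|^2)u=0,\qquad x\in\R^4,
\end{equation}
with a real kernel $\Phi$ that behaves like $|x|^{-2}$ at the origin. The
model case $\Phi=|x|^{-2}$ is $L^2$-critical, and its energy is
\[
E(f)=\frac12\|\nabla f\|_2^2-\frac14D(f),\qquad
D(f)=\int(|x|^{-2}\ast|f|^2)|f|^2 .
\]
The letter $E$ will denote this unperturbed energy whatever the kernel.

Let us recall two standard facts about the ground state, that is, the positive
radial minimizer $Q\in H^1(\R^4)$ of $\|f\|_2^2\|\nabla f\|_2^2/D(f)$,
normalized so that
\begin{equation}\label{eq:Q}
-\Delta Q+Q=(|x|^{-2}\ast Q^2)Q .
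\end{equation}
First, the minimum is attained and equals $\frac12\|Q\|_2^2$; see
\cite[Proposition 3.1]{MXZ}. This is the Hartree version of Weinstein's sharp
Gagliardo--Nirenberg inequality \cite{W83}, and we use it in the form
\begin{equation}\label{eq:GN}
E(f)\geq0=E(Q)\quad\mbox{for all $f\in H^1$ with $\|f\|_2=\|Q\|_2$}.
\end{equation}
Second, $Q(x)\leq Ce^{-c|x|}$ for some $c,C>0$; see
\cite[Theorems 3 and 4, Proposition 2.1]{MVS}. It is also known that
\eqref{eq:Q} has no other positive radial $H^1$ solution \cite{KLR}, but
uniqueness plays no role below.

In the model case, the pseudo-conformal symmetry turns the solitary wave
$e^{it}Q$ into the blowup solution
\[
S(t,x)=\frac1{t^2}\,e^{\frac{i|x|^2}{4t}-\frac it}\,Q\Big(\frac xt\Big),
\qquad t<0,
\]
which satisfies $\|S(t)\|_2=\|Q\|_2$ and
$|t|\,\|\nabla S(t)\|_2\to\|\nabla Q\|_2$ as $t\nearrow0$. Krieger, Lenzmann
and Rapha\"el \cite[Theorem 1]{KLR} showed that such a solution still exists
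after a sufficiently flat deformation of the kernel, although the symmetry is
lost. Their proof builds on Bourgain and Wang \cite{BW}. It requires the
nondegeneracy of the linearization at $Q$, a family of deformed ground states,
a description of the generalized null-space, and two nested iterations.

For local nonlinearities in dimensions one and two, Banica, Carles and
Duyckaerts \cite[Section 2]{BCD} reduced this scheme to a single contraction,
which rests on Weinstein's bounds \cite{W85} for the linearized flow. Another
route, due to Rapha\"el and Szeftel \cite{RS} and developed in
\cite{LMR,Ma1,Ma2}, combines compactness with modulation theory and the
coercivity of the linearized energy, and it handles much less flat
perturbations. Nondegeneracy and coercivity also underlie the recent
multi-bubble constructions \cite{GSW,SW} for the Hartree equation. Our purpose
is to show that the theorem of \cite{KLR} needs no spectral information at all.

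\subsection{Statement of Main Results}

Let $\Sigma=\{f\in H^1(\R^4):xf\in L^2\}$. As in \cite{KLR}, we assume that
\begin{equation}\label{eq:hyp}
\Phi(x)=\frac{\phi(|x|^k)}{|x|^2},\qquad \phi(0)=1,\qquad
|\phi(r)|+\langle r\rangle|\phi'(r)|\leq C,
\end{equation}
where $k>0$ and $\phi:[0,\infty)\to\R$ is differentiable. The following
statement contains \cite[Theorem 1]{KLR}, which asserts the rate
$\|\nabla u(t)\|_2\sim|t|^{-1}$ for sufficiently large $k$.

\begin{theorem}\label{th:main}
{\bf (Critical mass blowup at the pseudo-conformal rate).}
Assume \eqref{eq:hyp} with $k>2$, and put $a=\min\{k-2,1\}$. Then there are
$T>0$ and a solution $u\in C([-T,0);\Sigma)$ of \eqref{eq:nls} such that
\[
\|u(t)\|_2=\|Q\|_2,\qquad
\|\nabla u(t)\|_2=\frac{\|\nabla Q\|_2+O(|t|^a)}{|t|}
\quad\mbox{as}\quad t\nearrow0 .
\]
\end{theorem}

\noindent{\bf Comments on Theorem \ref{th:main}}

\medskip
1. {\it The mechanism}: In pseudo-conformal variables, we need a critical mass
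solution $v(s)$ that stays bounded in $\Sigma$ as $s\to\infty$. The time
derivatives of $E(v)$, $\|\nabla v\|_2^2$ and $\|xv\|_2^2$ are all of the form
$\int\nabla\theta\cdot\im(\bar v\nabla v)$. By an inequality of Banica
\cite{Ba}, which follows from \eqref{eq:GN} in two lines, such an integral
gains a factor $\sqrt{E(v)}$. While $v$ is bounded in $H^1$, this gives
\[
\Big|\frac d{ds}\sqrt{E(v)}\Big|\lesssim s^{-2-a},\qquad
\Big|\frac d{ds}\|\nabla v\|_2^2\Big|+\Big|\frac d{ds}\|xv\|_2\Big|
\lesssim\sqrt{E(v)} .
\]
Since $s^{-2-a}$ can be integrated twice from infinity, the estimates close.
The difference $v-e^{is}Q$ is never estimated.

\medskip
2. {\it What is borrowed}: The change of variables is that of \cite{BW,KLR}.
Solving backwards from a sequence of times and extracting a limit is Merle's
method \cite{Me90}; see also \cite{RS}. Banica applied her inequality to the
variance of a given blowup solution, to bound its rate from below, and it is
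used in a similar way in the classification results \cite{HK,MXZ}. The step
that appears to be new is to take for $\theta$ the mean-field potentials
generated by the solution itself. This controls the energy and bounds the
gradient from above.

\medskip
The construction in \cite{KLR} also shows that the solution approaches $S(t)$.
The next result recovers this information by the same elementary means, and
shows that the threshold $k=2$ cannot be lowered. It is not needed for
Theorem \ref{th:main}.

\begin{theorem}\label{th:more}
{\bf (Blowup profile and sharpness of the range).}
\begin{enumerate}
\item[(i)] If $k>4$, the solution constructed in Theorem \ref{th:main}
satisfies
\[
\|u(t)-S(t)\|_{H^1}\lesssim|t|^{k-4}\quad\mbox{as}\quad t\nearrow0 .
\]
\item[(ii)] If $0<k<2$ and $\phi(r)=(1+r)^{-1}$, then every $H^1$ solution of
\eqref{eq:nls} with $\|u\|_2=\|Q\|_2$ is global and bounded in $H^1$.
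\end{enumerate}
\end{theorem}

\noindent{\bf Comments on Theorem \ref{th:more}}

\medskip
1. {\it Nonexistence}: Statements like (ii) are known for other perturbations
that weaken the attraction; see \cite{Me96,LMR,Ma2}.

\medskip
2. {\it Scope}: We do not treat the endpoint $k=2$. Nor do we revisit
\cite[Theorem 2]{KLR}, a separate result on Bourgain--Wang solutions for the
unperturbed kernel.

\subsection*{Outline and Notation}
Section \ref{sec:main} contains the proof of Theorem \ref{th:main}, and
Section \ref{sec:more} that of Theorem \ref{th:more}. The routine facts about
the Cauchy problem are verified in Section \ref{sec:cauchy}.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^4)$. Constants implicit in
$\lesssim$ and $O(\cdot)$ depend only on $k$, $\phi$ and $Q$. The inequalities
of Hardy, Sobolev and Hardy--Littlewood--Sobolev will be used in the form
\begin{equation}\label{eq:classical}
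\big\||x|^{-2}\ast|f|^2\big\|_\infty\leq\|\nabla f\|_2^2,\qquad
\|f\|_4\lesssim\|\nabla f\|_2,\qquad
\big\||x|^{-3}\ast h\big\|_4\lesssim\|h\|_2 .
\end{equation}

\section{Construction of the critical mass blowup solution}\label{sec:main}

In this section we prove Theorem \ref{th:main}. Thus $k>2$ and
$a=\min\{k-2,1\}\in(0,1]$.

\subsection{Reformulation in pseudo-conformal variables}

For $t<0$, put $s=-1/t$ and
\begin{equation}\label{eq:pc}
u(t,x)=s^2e^{-is|x|^2/4}\,v(s,sx).
\end{equation}
Then $(i\pr_t+\Delta)u=s^4e^{-is|x|^2/4}(i\pr_sv+\Delta v)(s,sx)$. Hence $u$
solves \eqref{eq:nls} if and only if
\begin{equation}\label{eq:v}
i\pr_sv+\Delta v+(\Phi_s\ast|v|^2)v=0,\qquad \Phi_s(x)=s^{-2}\Phi(x/s).
\end{equation}
The map \eqref{eq:pc} preserves continuity in time with values in $\Sigma$, and
\begin{equation}\label{eq:norms}
\|u(t)\|_2=\|v(s)\|_2,\qquad
\|\nabla u(t)\|_2=\big\|s\nabla v(s)-\tfrac i2\,xv(s)\big\|_2 .
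\end{equation}
So it suffices to prove the next statement and to take $T=1/T_0$.

\begin{prop}\label{prop:v}
There are $T_0\geq1$ and a solution $v\in C([T_0,\infty);\Sigma)$ of
\eqref{eq:v} with
\[
\|v(s)\|_2=\|Q\|_2,\qquad\|xv(s)\|_2\lesssim1,\qquad
\|\nabla v(s)\|_2^2=\|\nabla Q\|_2^2+O(s^{-a}).
\]
\end{prop}

Write $\Phi_s=|x|^{-2}+W_s$, so that
$W_s(x)=|x|^{-2}(\phi(|x|^k/s^k)-1)$. By \eqref{eq:hyp} we have
$|\phi(r)-1|+r|\phi'(r)|\lesssim\min\{r,1\}$, and therefore
\begin{equation}\label{eq:W}
|x|^2|W_s(x)|+|x|^3|\nabla W_s(x)|\lesssim\min\{|x|/s,1\}^k .
\end{equation}
In particular $\Phi_s,W_s\in W^{1,1}_{\rm loc}(\R^4)$, with
$|\Phi_s|\lesssim|x|^{-2}$ and $|\nabla\Phi_s|\lesssim|x|^{-3}$. Since
$2+a\leq k$, we also have
$|\nabla W_s|\lesssim s^{-2-a}|x|^{a-1}\leq s^{-2-a}(1+|x|^{-2})$. Thus
\eqref{eq:classical} gives
\begin{equation}\label{eq:force}
\|\nabla\Phi_s\ast|f|^2\|_4\lesssim\|\nabla f\|_2^2,\qquad
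\|\nabla W_s\ast|f|^2\|_\infty\lesssim s^{-2-a}\|f\|_{H^1}^2 .
\end{equation}

We shall use the usual local theory, whose proof is given in
Section \ref{sec:cauchy}.

\begin{lemma}\label{lem:cauchy}
Data in $\Sigma$ at any positive time give rise to a unique maximal solution
$v\in C(I;\Sigma)$ of \eqref{eq:v}, where $I\subset(0,\infty)$ is an open
interval. Moreover:
\begin{enumerate}
\item[(i)] $\|v(s)\|_2$ is constant, and $\|v(s)\|_\Sigma\to\infty$ at any
endpoint of $I$ lying in $(0,\infty)$.
\item[(ii)] Two solutions bounded by $M$ in $H^1$ on $[s_1,s_2]$ satisfy
\[
\|v(s_2)-\tilde v(s_2)\|_2\leq e^{CM^2(s_2-s_1)}\|v(s_1)-\tilde v(s_1)\|_2 .
\]
\item[(iii)] Let $\rho=|v|^2$ and $j=\im(\bar v\nabla v)$. The functions
$E(v)$, $\|\nabla v\|_2^2$, $\|xv\|_2^2$ are $C^1$, and
\begin{gather*}
\frac d{ds}E(v)=\int\nabla(W_s\ast\rho)\cdot j,\\
\frac d{ds}\|\nabla v\|_2^2=2\int\nabla(\Phi_s\ast\rho)\cdot j,\qquad
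\frac d{ds}\|xv\|_2^2=2\int\nabla(|x|^2)\cdot j .
\end{gather*}
\end{enumerate}
\end{lemma}

\subsection{Control of the current}

The next lemma is due to Banica \cite[Lemma 2.1]{Ba}; for the Hartree energy
it appears in \cite[Section 3]{MXZ}.

\begin{lemma}\label{lem:banica}
Let $f\in H^1$ with $\|f\|_2=\|Q\|_2$, and let $\theta\in H^1_{\rm loc}$ be
real-valued with $f\nabla\theta\in L^2$. Then
\[
\Big|\int\nabla\theta\cdot\im(\bar f\nabla f)\Big|
\leq\sqrt{2E(f)}\;\|f\nabla\theta\|_2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:GN}, for every $\alpha\in\R$,
\[
0\leq E(e^{i\alpha\theta}f)
=E(f)+\alpha\int\nabla\theta\cdot\im(\bar f\nabla f)
+\frac{\alpha^2}2\|f\nabla\theta\|_2^2 .
\]
Hence the discriminant of this polynomial in $\alpha$ is nonpositive.
\end{proof}

The resulting differential inequalities are integrated by the following rule,
obtained by differentiating $\sqrt{y+\delta}$ and letting $\delta\searrow0$.
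If $y\geq0$ is $C^1$, then
\begin{equation}\label{eq:sqrt}
|y'|\leq b\sqrt y\ \mbox{ on $[s_1,s_2]$}\quad\Longrightarrow\quad
\big|\sqrt{y(s_2)}-\sqrt{y(s_1)}\big|\leq\frac12\int_{s_1}^{s_2}b .
\end{equation}

\subsection{Uniform backward estimates}

For an integer $n\geq1$, let $v_n$ be the solution of \eqref{eq:v} with
\[
v_n(n)=e^{in}Q .
\]

\begin{lemma}\label{lem:uniform}
There is $T_0\geq1$ such that, for all $n>T_0$, the solution $v_n$ exists on
$[T_0,n]$ and satisfies there
\begin{equation}\label{eq:uniform}
\sqrt{E(v_n)}\lesssim s^{-1-a},\qquad
\big|\|\nabla v_n\|_2^2-\|\nabla Q\|_2^2\big|
+\big|\|xv_n\|_2-\|xQ\|_2\big|\lesssim s^{-a}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$ from $v_n$. Consider any interval
$(\tau,n]\subset[1,n]$ on which $v$ exists and
\begin{equation}\label{eq:boot}
\|\nabla v(s)\|_2\leq2\|\nabla Q\|_2 .
\end{equation}
Since $\|v\|_2=\|Q\|_2$, we may apply Lemma \ref{lem:banica} to the identities
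of Lemma \ref{lem:cauchy}(iii), with $\theta=W_s\ast\rho$,
$\theta=\Phi_s\ast\rho$ and $\theta=|x|^2$. Together with \eqref{eq:force} and
\eqref{eq:boot}, this yields
\begin{align}
\Big|\frac d{ds}E(v)\Big|
&\lesssim\sqrt{E(v)}\,\|(\nabla W_s\ast\rho)v\|_2
\lesssim s^{-2-a}\sqrt{E(v)},\label{eq:d1}\\
\Big|\frac d{ds}\|\nabla v\|_2^2\Big|
&\lesssim\sqrt{E(v)}\,\|\nabla\Phi_s\ast\rho\|_4\|v\|_4
\lesssim\sqrt{E(v)},\label{eq:d2}\\
\Big|\frac d{ds}\|xv\|_2^2\Big|&\lesssim\sqrt{E(v)}\,\|xv\|_2 .\label{eq:d3}
\end{align}
As $E(v(n))=0$, we get $\sqrt{E(v(s))}\lesssim s^{-1-a}$ from \eqref{eq:d1}
and \eqref{eq:sqrt}. Inserting this into \eqref{eq:d2} and \eqref{eq:d3} and
integrating over $[s,n]$, we obtain \eqref{eq:uniform} on $(\tau,n]$, with
constants independent of $n$ and $\tau$.

Now fix $T_0$ so large that \eqref{eq:uniform} implies
$\|\nabla v(s)\|_2^2\leq2\|\nabla Q\|_2^2$ when $s\geq T_0$. If
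$\tau\geq T_0$, then $v$ extends beyond $\tau$, being bounded in $\Sigma$, and
\eqref{eq:boot} holds strictly at $\tau$. So the largest such interval cannot
have $\tau>T_0$, and the lemma follows.
\end{proof}

\subsection{Completing the Proof of Proposition \ref{prop:v}}

The sequence $v_n(T_0)$ is bounded in $\Sigma$, which embeds compactly into
$L^2$. Along a subsequence, it converges in $L^2$ to some $f\in\Sigma$ with
$\|f\|_2=\|Q\|_2$. Let $v$ solve \eqref{eq:v} with $v(T_0)=f$, on its maximal
forward interval $[T_0,s^*)$.

Fix $s\in[T_0,s^*)$. By Lemma \ref{lem:cauchy}(ii) and \eqref{eq:uniform}, we
have $v_n(s)\to v(s)$ strongly in $L^2$ and weakly in $\Sigma$. Hence
$\|v(s)\|_\Sigma\lesssim1$, and so $s^*=\infty$. By interpolation,
$v_n(s)\to v(s)$ also in $L^{8/3}$, where $D$ is continuous by the
Hardy--Littlewood--Sobolev inequality. Thus $D(v_n(s))\to D(v(s))$, and
\[
0\leq E(v(s))\leq\liminf_{n\to\infty}E(v_n(s))\lesssim s^{-2-2a}.
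\]
Using $\|\nabla\cdot\|_2^2=2E+\frac12D$ for both $v$ and $v_n$, and then
\eqref{eq:uniform}, we conclude that
\[
\|\nabla v(s)\|_2^2
=2E(v(s))+\lim_{n\to\infty}\big(\|\nabla v_n(s)\|_2^2-2E(v_n(s))\big)
=\|\nabla Q\|_2^2+O(s^{-a}).
\]
Proposition \ref{prop:v} and Theorem \ref{th:main} are proved.
$\blacksquare$

\section{Blowup profile and sharpness of the range}\label{sec:more}

Here we prove the two parts of Theorem \ref{th:more}.

\subsection{Convergence to $S(t)$}

Since \eqref{eq:pc} is linear and maps $e^{is}Q$ to $S$, part (i) follows from
\eqref{eq:norms} and the next proposition. It may be compared with
\cite[Proposition 2.1]{KLR}, where the corresponding rates, measured from a
deformed ground state, are $s^{4-k}$ and $s^{5-k}$.

\begin{prop}\label{prop:profile}
Let $k>4$. For large $s$, the solution constructed above satisfies
\[
\|v(s)-e^{is}Q\|_{H^1}\lesssim s^{3-k},\qquad
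\|x(v(s)-e^{is}Q)\|_2\lesssim s^{4-k}.
\]
\end{prop}

\begin{proof}
By weak convergence, it suffices to prove these bounds for $v=v_n$ on
$[T_1,n]$, with $T_1\geq T_0$ and all constants independent of $n$. Recall
that $\|v\|_\Sigma\lesssim1$ there, and set
\[
A(s)=\int_s^n\sqrt{E(v(\sigma))}\,d\sigma .
\]
We use the continuity equation \eqref{eq:cont} below, which states that
$\frac d{ds}\int\theta\rho=2\int\nabla\theta\cdot j$ for every bounded real
$\theta$ with $\nabla\theta\in L^4$.

\medskip\noindent
{\it (1) Improved decay of the energy.} Let
$g_R(x)=\min\{|x|/R,1\}^{k-3}$, so that $|\nabla g_R|\lesssim R^{-1}$ and
$\|g_R\langle x\rangle Q\|_2\lesssim R^{3-k}$. For fixed $R$,
Lemma \ref{lem:banica} with $\theta=g_R^2$ gives
\[
\Big|\frac d{ds}\|g_Rv\|_2^2\Big|\lesssim R^{-1}\sqrt{E(v)}\,\|g_Rv\|_2 .
\]
We integrate over $[s,n]$ by \eqref{eq:sqrt}, and then choose $R=s$:
\begin{equation}\label{eq:g}
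\|g_sv(s)\|_2\lesssim s^{3-k}+s^{-1}A(s).
\end{equation}
By \eqref{eq:W} we have $|W_s|+s|\nabla W_s|\lesssim s^{-2}g_s$. As
$g_s(x-y)\lesssim g_s(x)+g_s(y)$, it follows that
\begin{equation}\label{eq:Wg}
|W_s\ast\rho|(x)+s|\nabla W_s\ast\rho|(x)
\lesssim s^{-2}\big(g_s(x)+\|g_sv\|_2\big).
\end{equation}
Hence $\|(\nabla W_s\ast\rho)v\|_2\lesssim s^{-k}+s^{-4}A(s)$. We insert this
into the first inequality of \eqref{eq:d1} and integrate twice. Since $A$ is
nonincreasing,
\[
\sqrt{E(v(s))}\lesssim s^{1-k}+s^{-3}A(s),\qquad
A(s)\lesssim s^{2-k}+s^{-2}A(s).
\]
If $T_1$ is large, the last term can be absorbed for $s\geq T_1$. Then
\begin{equation}\label{eq:improved}
A(s)\lesssim s^{2-k},\qquad\sqrt{E(v(s))}\lesssim s^{1-k},\qquad
\|g_sv(s)\|_2\lesssim s^{3-k}.
\end{equation}

\medskip\noindent
{\it (2) Convergence of the potential.} Let $h\in C_0^\infty$ be real and
$\theta=|x|^{-2}\ast h$. By \eqref{eq:classical},
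$\|v\nabla\theta\|_2\leq\|v\|_4\|\nabla\theta\|_4\lesssim\|h\|_2$. Since
$\rho(n)=Q^2$, the continuity equation and Lemma \ref{lem:banica} give
$|\int\theta(\rho(s)-Q^2)|\lesssim A(s)\|h\|_2$. By duality,
\[
\big\||x|^{-2}\ast(\rho(s)-Q^2)\big\|_2\lesssim s^{2-k}.
\]
Combining this with \eqref{eq:Wg}, \eqref{eq:improved} and the decay of $Q$,
we find
\[
\|\langle x\rangle F(s)\|_2\lesssim s^{2-k},\qquad\mbox{where}\quad
F=\big(\Phi_s\ast\rho-|x|^{-2}\ast Q^2\big)e^{is}Q .
\]

\medskip\noindent
{\it (3) Convergence of the solution.} By \eqref{eq:Q}, the difference
$w=v-e^{is}Q$ solves
\begin{equation}\label{eq:w}
i\pr_sw+\Delta w+(\Phi_s\ast\rho)w=-F,\qquad w(n)=0 .
\end{equation}
The potential is real, so
$\|w(s)\|_2\leq\int_s^n\|F\|_2\,d\sigma\lesssim s^{3-k}$.

Next we expand the functional $E+\frac12\|\cdot\|_2^2$ at its critical point
$e^{is}Q$. Since $\|v\|_2=\|Q\|_2$ and $E(Q)=0$, we obtain
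\[
E(v)=\tfrac12\|w\|_{H^1}^2-\tfrac14\mathcal R,
\]
where $\mathcal R$ collects the terms of $D(e^{is}Q+w)$ with at least two
factors $w$ or $\bar w$. By the Cauchy--Schwarz inequality and \eqref{eq:tri}
below, we can place two such factors in $L^2$ and the other two factors in
$\dot H^1$. Hence $|\mathcal R|\lesssim\|w\|_2^2$, and
$\|w\|_{H^1}\lesssim\sqrt{E(v)}+\|w\|_2\lesssim s^{3-k}$.

Finally, the variance identity for \eqref{eq:w} reads
\[
\frac d{ds}\|xw\|_2^2=4\int x\cdot\im(\bar w\nabla w)-2\im\int|x|^2\bar wF .
\]
By \eqref{eq:sqrt}, it gives
$\|xw(s)\|_2\leq\int_s^n(2\|\nabla w\|_2+\|xF\|_2)\,d\sigma\lesssim s^{4-k}$.
\end{proof}

\subsection{Absence of critical mass blowup for $k<2$}

Let $\phi(r)=(1+r)^{-1}$, which satisfies \eqref{eq:hyp}. Then
$\Phi=|x|^{-2}-U$, where $U>0$ is given by $|x|^{-2}=(1+|x|^{-k})U$. Let $u$
be an $H^1$ solution with $\|u\|_2=\|Q\|_2$. Its conserved energy is
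\[
H=E(u)+\frac14\int(U\ast|u|^2)|u|^2 ,
\]
and by \eqref{eq:GN} both terms lie in $[0,H]$. Put
$\lambda=\|\nabla u(t)\|_2$, and split the kernel of $D$ at $|x|=r$. Young's
and Sobolev's inequalities bound the inner part by a multiple of
$r^2\|u\|_4^4\lesssim r^2\lambda^4$. The outer part is at most
$4(1+r^{-k})H$. Therefore
\[
\lambda^2=2E(u)+\tfrac12D(u)\leq2H+Cr^2\lambda^4+2(1+r^{-k})H .
\]
Choosing $r$ with $Cr^2\lambda^2=\frac12$, we get
$\lambda^2\lesssim H(1+\lambda^k)$. As $k<2$, this bounds $\lambda$ uniformly
in time, and $u$ is global. Theorem \ref{th:more} is proved. $\blacksquare$

\section{The Cauchy problem}\label{sec:cauchy}

It remains to prove Lemma \ref{lem:cauchy}. The arguments are standard (see
\cite{Caz}), and we include them because the kernel depends on time.

\subsection{Local existence and stability}

Let $|K(x)|\leq|x|^{-2}$. The Cauchy--Schwarz and Hardy inequalities give the
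pointwise bounds
\[
|K\ast(fg)|^2\leq\|\nabla f\|_2^2\,\big(|x|^{-2}\ast|g|^2\big)
\leq\|\nabla f\|_2^2\|\nabla g\|_2^2 .
\]
We multiply by $|h|^2$ and integrate. Since also
$\int(|x|^{-2}\ast|g|^2)|h|^2\leq\|g\|_2^2\|\nabla h\|_2^2$, and $f,g$ play
the same role, we find
\begin{equation}\label{eq:tri}
\|(K\ast(f_1f_2))f_3\|_2\leq\|f_l\|_2\prod_{m\neq l}\|\nabla f_m\|_2,
\qquad l=1,2,3 .
\end{equation}
By the Leibniz rule, this trilinear map is bounded on $H^1$. Attaching the
weight $x$ to $f_3$ shows that it is bounded on $\Sigma$ as well.

Now $|\Phi_s|\lesssim|x|^{-2}$, and
$|\pr_s\Phi_s|=s^{-1}|2W_s+x\cdot\nabla W_s|\lesssim s^{-1}|x|^{-2}$. Hence, on
either space, $N_s(f)=(\Phi_s\ast|f|^2)f$ is continuous in $(s,f)$, and
Lipschitz in $f$ on bounded sets uniformly in $s$. Since $e^{is\Delta}$ is a
strongly continuous group on $H^1$ and on $\Sigma$, a contraction argument for
Duhamel's formula gives existence, uniqueness and the blowup alternative in
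both spaces. Moreover \eqref{eq:tri} gives
$\|N_s(f)-N_s(g)\|_2\lesssim M^2\|f-g\|_2$ on the ball of radius $M$ in $H^1$,
so (ii) follows from Gronwall's lemma.

\subsection{The differential identities}

We have $v\in C(I;H^1)\cap C^1(I;H^{-1})$, and so $\rho\in C(I;L^2)$ and
$j\in C(I;L^{4/3})$ by Sobolev's inequality. If $\theta$ is real and bounded
with $\nabla\theta\in L^4$, then multiplication by $\theta$ is bounded on
$H^1$. Pairing the equation with $\theta v$ gives the continuity equation
\begin{equation}\label{eq:cont}
\frac d{ds}\int\theta\rho=2\int\nabla\theta\cdot j .
\end{equation}
With $\theta=1$ this is conservation of mass. Taking
$\theta=\min\{|x|^2,R\}$, integrating in time and letting $R\to\infty$, we
obtain the identity for $\|xv\|_2^2$. The same computations apply to
\eqref{eq:w}, with the additional term $-2\im\int\theta\bar wF$.

Next, $e^{-is\Delta}v$ belongs to $C^1(I;H^1)$, with derivative
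$ie^{-is\Delta}N_s(v)$. Therefore $\|\nabla v\|_2^2$ is $C^1$, and
\[
\frac d{ds}\|\nabla v\|_2^2=2\re\int i\nabla N_s(v)\cdot\nabla\bar v
=2\int\nabla(\Phi_s\ast\rho)\cdot j .
\]
Finally, for $s,s'\in I$ we apply \eqref{eq:cont} to the fixed function
$\theta=|x|^{-2}\ast(\rho(s)+\rho(s'))$:
\[
D(v(s'))-D(v(s))=\int\theta\,(\rho(s')-\rho(s))
=2\int_s^{s'}\!\!\int\nabla\theta\cdot j(\sigma)\,dx\,d\sigma .
\]
As $s'\to s$, we have $\nabla\theta\to2\nabla(|x|^{-2}\ast\rho(s))$ in $L^4$
by \eqref{eq:classical}. Hence
$\frac d{ds}D(v)=4\int\nabla(|x|^{-2}\ast\rho)\cdot j$, which is continuous in
$s$. Since $E=\frac12\|\nabla\cdot\|_2^2-\frac14D$ and
$W_s=\Phi_s-|x|^{-2}$, the identity for $E(v)$ follows. This proves
Lemma \ref{lem:cauchy}. $\blacksquare$

\medskip
With the fixed even kernel $\Phi$ in place of both $\Phi_s$ and $|x|^{-2}$,
these arguments also give the $H^1$ theory and the conservation laws for
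\eqref{eq:nls} that were used in Theorem \ref{th:more}(ii).

\begin{thebibliography}{MXZ10}

\bibitem[Ban04]{Ba}
V.~Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with
critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{3} (2004), 139--170; arXiv:math/0401129.

\bibitem[BCD11]{BCD}
V.~Banica, R.~Carles and T.~Duyckaerts, \emph{Minimal blow-up solutions to the
mass-critical inhomogeneous NLS equation}, Comm. Partial Differential
Equations \textbf{36} (2011), 487--531; arXiv:0904.1317.

\bibitem[BW97]{BW}
J.~Bourgain and W.~Wang, \emph{Construction of blowup solutions for the
nonlinear Schr\"odinger equation with critical nonlinearity}, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 197--215.

\bibitem[Caz03]{Caz}
T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes
in Mathematics, vol.~10, Amer. Math. Soc., 2003.

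\bibitem[GSW25]{GSW}
J.~G\'omez, T.~Schmid and Y.~Wu, \emph{Multisoliton solutions and blow up for
the $L^2$-critical Hartree equation}, arXiv:2501.18398.

\bibitem[HK05]{HK}
T.~Hmidi and S.~Keraani, \emph{Blowup theory for the critical nonlinear
Schr\"odinger equations revisited}, Int. Math. Res. Not. (2005), no.~46,
2815--2828.

\bibitem[KLR09]{KLR}
J.~Krieger, E.~Lenzmann and P.~Rapha\"el, \emph{On stability of
pseudo-conformal blowup for $L^2$-critical Hartree NLS}, Ann. Henri Poincar\'e
\textbf{10} (2009), 1159--1205. Numbering as in arXiv:0808.2324.

\bibitem[LMR16]{LMR}
S.~Le Coz, Y.~Martel and P.~Rapha\"el, \emph{Minimal mass blow up solutions
for a double power nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam.
\textbf{32} (2016), 795--833.

\bibitem[Mat20]{Ma1}
N.~Matsui, \emph{Minimal mass blow-up solutions for nonlinear Schr\"odinger
equations with a potential}, arXiv:2007.15968.

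\bibitem[Mat21]{Ma2}
N.~Matsui, \emph{Minimal mass blow-up solutions for nonlinear Schr\"odinger
equations with a Hartree nonlinearity}, arXiv:2111.08443.

\bibitem[Mer90]{Me90}
F.~Merle, \emph{Construction of solutions with exactly $k$ blow-up points for
the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys.
\textbf{129} (1990), 223--240.

\bibitem[Mer96]{Me96}
F.~Merle, \emph{Nonexistence of minimal blow-up solutions of equations
$iu_t=-\Delta u-k(x)|u|^{4/N}u$ in $\R^N$}, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. \textbf{64} (1996), 33--85.

\bibitem[MXZ10]{MXZ}
C.~Miao, G.~Xu and L.~Zhao, \emph{On the blow-up phenomenon for the
mass-critical focusing Hartree equation in $\R^4$}, Colloq. Math. \textbf{119}
(2010), 23--50. Numbering as in arXiv:0708.2614.

\bibitem[MVS13]{MVS}
V.~Moroz and J.~Van Schaftingen, \emph{Groundstates of nonlinear Choquard
equations: existence, qualitative properties and decay asymptotics},
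J. Funct. Anal. \textbf{265} (2013), 153--184; arXiv:1205.6286.

\bibitem[RS11]{RS}
P.~Rapha\"el and J.~Szeftel, \emph{Existence and uniqueness of minimal blow-up
solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc.
\textbf{24} (2011), 471--546.

\bibitem[SW26]{SW}
T.~Schmid and Y.~Wu, \emph{On soliton clusters and collision blow up for the
$L^2$-critical Hartree equation}, arXiv:2606.30640.

\bibitem[Wei83]{W83}
M.~I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp
interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\bibitem[Wei85]{W85}
M.~I. Weinstein, \emph{Modulational stability of ground states of nonlinear
Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\end{thebibliography}

\end{document}
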